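\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]
\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\PU{\mathbf{PU}(2,1)}
\newcommand\Heis{\mathfrak{N}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Branched spherical CR structures]{Branched spherical CR structures with prescribed holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every representation of the fundamental group of an oriented 3-manifold into $\PU$ is the holonomy of a spherical CR structure branched, with order two, along $\bC$-circles. Any other even order may be prescribed. An odd order may be prescribed exactly when the representation lifts to the double cover of $\PU$. We also determine when a structure given near the boundary extends, and so obtain branched structures with standard cusps. On a closed manifold, if the representation lifts, the branching can be removed by a connected sum with circle bundles.
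\end{abstract}

\maketitle

\section{Introduction}

A spherical CR structure on a 3-manifold $M$ is an atlas with values in the boundary $S^3$ of the complex two-ball and with transition maps in $\PU$. It has a holonomy representation $\rho:\pi_1(M)\to\PU$. Representations are much easier to find than structures, and they need not come from one: the 3-torus, for instance, has no spherical CR structure at all (\cite{Go83}). This led to the notion of a branched structure, whose charts may have the form $(z,t)\mapsto(z^n,t)$ in Heisenberg coordinates. The notion is still rigid, because every branch curve has to develop into a $\bC$-circle.

Falbel \cite{Fa} found boundary unipotent representations $\rho_1,\rho_2$ of the figure eight knot group and realized $\rho_1$ by a branched structure. The main theorem of Falbel and Wang \cite{FW} does the same for $\rho_2$, and they proposed branched structures as a way of attaching geometry to a given representation. Deraux and Falbel \cite{DF} showed that $\rho_2$ is even the holonomy of a complete unbranched structure; see \cite{De,Ac,MX} for deformations, Dehn fillings and recent examples. Casella \cite{Ca} extended the construction by ideal cells to obtain a branched structure on every hyperbolic once-punctured torus bundle. These results concern particular manifolds and particular representations.

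In this paper we solve the realization problem for all of them. Theorem \ref{main} in section \ref{sec:main} states that \emph{every representation of the fundamental group of an oriented 3-manifold into $\PU$ is the holonomy of a branched spherical CR structure} in the sense of \cite{FW}. More precisely, \emph{all branching orders can be taken equal to a given $n\geq2$ if and only if $n$ is even or the representation lifts to the connected double cover of $\PU$}. In particular, every closed oriented 3-manifold has a branched spherical CR structure. The double cover plays the role that $\mathbf{SL}(2,\bC)$ has in the theorem of Gallo, Kapovich and Marden \cite{GKM} on complex projective structures.

On an open manifold with no condition at infinity, much of this follows from immersion theory (see \cite{Ja} for the trivial representation). The difficulty lies with closed manifolds and with prescribed ends. Theorem \ref{relative} gives a necessary and sufficient condition for a structure defined near the boundary of a compact manifold to extend. The condition always holds unless the image of the representation is unipotent. It follows, for example, that $\rho_1$ and $\rho_2$ are both realized with compact branch locus, order two and a standard cusp (Corollary \ref{cusps}).

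In section \ref{sec:reduce} we ask how far the branching can be reduced on a closed manifold. One curve is enough if it is only required to be transverse to the contact structure, and one $\bC$-circle is not enough in general. We do not know whether the number of $\bC$-circles needed is bounded. We also show that a representation lifts if and only if it extends to the holonomy of an \emph{unbranched} structure on a connected sum of $M$ with circle bundles (Theorem \ref{stable}). That some connected sum $M\#N$ is conformally flat is a theorem of Hwang. Kapovich \cite{Ka}, who reports it and proves a four dimensional version, remarks that similar arguments apply to spherical CR structures. In the construction of \cite{Ka} the holonomy is trivial on $\pi_1(M)$; what we add is the prescribed holonomy and the form of $N$. A related result in conformal geometry is Luo's construction of M\"obius cone structures on all closed orientable 3-manifolds \cite{Lu}.

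The proof has three steps. Immersion theory gives a developing map near the 2-skeleton of a triangulation. Each 3-simplex is then filled by a map branched with order three along smooth knots. Finally, each of these knots is exchanged for a necklace of small $\bC$-circles. The second step uses Alexander's idea \cite{Al} of replacing a negatively oriented cell by its complement. That idea is also combined with immersion theory in \cite{Ka}, and our cells resemble the wrinkles of \cite{EM97}. The third step is in the spirit of Montesinos' moves on three-fold covers and of the construction of universal links (see \cite{Pi,HLM}).

\section{The CR sphere and branched structures}

Manifolds are smooth and oriented. We denote by $M$ a connected 3-manifold, by $\Gamma$ its fundamental group and by $\tilde M$ its universal cover. We write $G=\PU$, and $D$ is the closed unit disc in $\bC$. The facts on complex hyperbolic geometry recalled below can be found in \cite{Go}.

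\subsection{Heisenberg coordinates and $\bC$-circles}\label{sec:heis}

We identify $S^3$ with $\Heis\cup\{\infty\}$, where $\Heis=\bC\times\bR$ has the group law
$$
(z,t)\cdot(z',t')=(z+z',t+t'+2\,\mathrm{Im}(z\overline{z}')).
$$
We write $z=x+iy$ and orient $S^3$ by $(x,y,t)$. The $\bC$-circles are the boundaries of complex geodesics. They are the vertical lines, completed by $\infty$, and the ellipses
$$
|z-z_0|=r,\qquad t=t_0+2\,\mathrm{Im}(\overline{z}z_0).
$$
They carry orientations preserved by $G$, and two distinct points lie on exactly one of them.

The group $G$ preserves a contact structure, whose plane at the origin is $\{dt=0\}$. The stabilizer of the origin acts on this plane as $\bC^*$, with connected kernel. Let $\delta_\varepsilon(z,t)=(\varepsilon z,\varepsilon^2t)$. The Lie algebra of the stabilizer is a sum of eigenspaces of $\Ad(\delta_\varepsilon^{-1})$, with eigenvalues $1,\varepsilon,\varepsilon^2$.

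An element $g\in G$ is \emph{unipotent} if $\Ad(g)$ is, that is, if $g$ is conjugate to a left translation of $\Heis$. A subgroup is unipotent if all its elements are.

\begin{lem}\label{invariant}
An element of $G$ which preserves no $\bC$-circle is unipotent.
\end{lem}

\begin{proof}
An elliptic element is conjugate to a diagonal unitary map of the ball, which preserves the coordinate lines. A loxodromic element preserves the $\bC$-circle through its fixed points. A parabolic element fixing $\infty$ permutes the vertical lines by a map $z\mapsto e^{i\theta}z+a$. If $e^{i\theta}\neq1$ it preserves one of them, and otherwise it is a translation of $\Heis$.
\end{proof}

\subsection{Frames}

Let $F\cong S^3\times\mathbf{GL}^+(3,\bR)$ be the bundle of positive frames of $S^3$. We have $\pi_1(F)=\bZ/2$ and $\pi_2(F)=0$, so the double cover $\hat F$ is 2-connected. Let $\hat G$ be the group of all lifts to $\hat F$ of the elements of $G$. The loop of rotations $(z,t)\mapsto(e^{i\theta}z,t)$ gives a full turn to a frame at the origin, so $\hat G$ is connected. Since $\pi_1(G)=\pi_1(\mathbf U(2))=\bZ$, it is the only connected double cover of $G$. We say that $\rho:\Gamma\to G$ \emph{lifts} if it comes from a homomorphism $\Gamma\to\hat G$.

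\subsection{Branched structures}\label{sec:def}

Put $\beta_n(z,t)=(z^n,t)$.

\begin{defn}
A continuous map from a 3-manifold to $S^3$ is \emph{weakly branched} if near each point it has the form $\psi\circ\beta_n\circ h$. Here $n\geq1$, $h$ is a local homeomorphism to $\bC\times\bR$ sending the point to $0$, $\psi$ is a local diffeomorphism, and both preserve orientation. The map is \emph{branched} if $\psi$ can always be chosen in $G$.

A \emph{branched spherical CR structure} on $M$ with holonomy $\rho$ is given by a $\rho$-equivariant branched map $d:\tilde M\to S^3$, its developing map. \emph{Weakly branched structures} are defined in the same way.
\end{defn}

Branched structures are those of \cite[section 2.5]{FW}. The points with $n\geq2$ form the \emph{branch locus}, a properly embedded 1-manifold. Its components are the \emph{branch curves}, and the \emph{order} $n$ is constant on each of them. If there is a boundary, we require the map to be an immersion near it. A cyclic cover of a ball branched along a diameter is unique. Hence a weakly branched map is branched if and only if it sends each branch curve into a $\bC$-circle.

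Along a branch curve $K$ of order $n$, the local deck transformations of $\beta_n$ fit together into an action of $\bZ/n$ on a neighborhood. The quotient is an unbranched spherical CR manifold, in which $K$ becomes a smooth curve. So $K$ has a neighborhood $D\times K$ on which the structure is pulled back, by $(z,s)\mapsto(z^n,s)$, from an unbranched structure on $D\times K$. These coordinates, together with $d$ away from the branch locus, form a smooth atlas. Smooth structures in dimension three are unique (\cite{Mo,Mu}). After a homeomorphism of $M$ which is homotopic to the identity relative to a collar of $\partial M$, we may therefore assume that this atlas is compatible with the given one. Accordingly, we glue maps topologically and differentiate them when needed.

\subsection{Grafting}

\begin{defn}
A \emph{spanning disc} of a weakly branched structure is an embedded disc $\Delta\subset\Int M$ which develops homeomorphically onto a smooth disc of $S^3$, whose interior misses the branch locus, and whose boundary either is a branch curve or misses the branch locus. In the last case we say that $\partial\Delta$ has order one.
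\end{defn}

The following is the three dimensional form of the familiar bubbling of projective structures.

\begin{lem}\label{graft}
Let $\Delta$ be a spanning disc and $k\geq1$. One can modify the structure in an arbitrarily small neighborhood of $\Delta$ so that the order of $\partial\Delta$ increases by $k$. The holonomy, the developed image of $\partial\Delta$ and the other branch curves do not change, and $\partial\Delta$ still bounds a spanning disc in that neighborhood.
\end{lem}

\begin{proof}
Let $\Delta'$ be the developed disc. Take the $k$-fold cyclic cover of $S^3$ branched along the unknot $\partial\Delta'$ and cut it along one lift of $\Delta'$. We get a ball, mapped to $S^3$, whose boundary consists of two copies of $\Delta'$ meeting at an angle $2\pi k$. Cut $M$ along $\Delta$, which amounts to removing an open ball. Insert the new ball so that faces lying on opposite sides of $\Delta'$ are glued together. The manifold is again $M$, the developing map is a local homeomorphism across both faces, and the angle around $\partial\Delta$ has increased by $2\pi k$. Either face is a spanning disc.
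\end{proof}

\section{Representations}

Fix $\rho:\Gamma\to G$. If $\partial M\neq\emptyset$, fix also a \emph{boundary structure} $\sigma$. By this we mean a $\rho$-equivariant, orientation preserving immersion into $S^3$ of the preimage in $\tilde M$ of a collar of $\partial M$. A structure \emph{extends} $\sigma$ if its developing map agrees with $\sigma$ over a smaller collar. Homology has coefficients in $\bZ/2$, and is locally finite when $M$ is not compact.

\subsection{The obstruction class}

Choose a framing of $M$ and let $F_\rho=(\tilde M\times F)/\Gamma$, a bundle over $M$. Wherever a developing map is an immersion, the image of the framing defines a section of $F_\rho$, which we call its \emph{derivative}. Since $F$ is connected and $\pi_2(F)=0$, there is a single obstruction to extending the derivative of $\sigma$ from $\partial M$ to $M$. It lies in $H^2(M,\partial M;\bZ/2)$, and we denote its Poincar\'e dual by
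$$
\omega\in H_1(M).
$$

Let $L=\bigcup L_i\subset\Int M$ be a 1-manifold properly embedded in $M$. Let $N=\bigcup N_i$ be a closed tubular neighborhood and $X=M\setminus\Int N$. Suppose that a $\rho$-equivariant weakly branched map is given over $N$, with branch curves $L_i$ of orders $n_i$. Its derivative and that of $\sigma$ define a section over $\partial X$. Let $\omega_X\in H_1(X)$ be dual to the obstruction to extending this section to $X$.

\begin{lem}\label{parity}
The image of $\omega_X$ in $H_1(M)$ is $\omega+\sum(n_i-1)[L_i]$. In particular, the branch curves of a weakly branched structure with holonomy $\rho$ extending $\sigma$ satisfy
$$
\omega=\sum(n_i-1)[L_i].
$$
\end{lem}

\begin{proof}
Triangulate $M$ so that $N$ is a subcomplex, and extend the section from $\partial X$ to the 1-skeleton. The resulting obstruction cocycle is dual to $\omega$ and vanishes on $\partial X$. It is the sum of a cocycle of $(X,\partial X)$, dual to $\omega_X$, and of cocycles of the pairs $(N_i,\partial N_i)$. The derivative of $\beta_n$ is $\mathrm{diag}(nz^{n-1},1)$, which makes $n-1$ turns along a meridian. So the cocycle of $(N_i,\partial N_i)$ takes the value $n_i-1$ on a meridian disc, and is dual to $(n_i-1)[L_i]$. If the structure is defined on all of $M$, its derivative is a section over $X$, so $\omega_X=0$.
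\end{proof}

\begin{lem}\label{lift}
Suppose that $\partial M=\emptyset$. If $\rho$ lifts, then $\omega=0$. If $\rho$ is the holonomy of a weakly branched structure whose orders are all odd, in particular of an unbranched structure, then $\rho$ lifts.
\end{lem}

\begin{proof}
A lift defines a bundle $(\tilde M\times\hat F)/\Gamma$ with 2-connected fiber. This bundle has a section, which projects to a section of $F_\rho$.

For the second statement, let $U\subset\tilde M$ be the complement of the branch locus. It is connected and its fundamental group is normally generated by meridians. The derivative is an equivariant map $U\to F$. As the orders are odd, it sends meridians to trivial loops, so it lifts to $\varphi:U\to\hat F$. For $\gamma\in\Gamma$ there is a unique $\hat\rho(\gamma)\in\hat G$ above $\rho(\gamma)$ with $\varphi\circ\gamma=\hat\rho(\gamma)\circ\varphi$. By uniqueness, $\hat\rho$ is a homomorphism.
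\end{proof}

\subsection{Loops with an invariant $\bC$-circle}

Suppose that $M$ is compact. Let $H_\rho\subset H_1(M)$ be spanned by the classes of those $\gamma\in\Gamma$ for which $\rho(\gamma)$ preserves a $\bC$-circle.

\begin{lem}\label{unipotent}
If $H_\rho\neq H_1(M)$, then $\rho(\Gamma)$ is unipotent and $\rho$ lifts.
\end{lem}

\begin{proof}
There is a subgroup $\Gamma_0$ of index two containing every $\gamma$ for which $\rho(\gamma)$ preserves a $\bC$-circle. View $G$, through $\Ad$, as the identity component of the automorphism group of its Lie algebra. Let $Z$ be the real Zariski closure of $\rho(\Gamma_0)$, and let $u=\rho(\gamma)$ with $\gamma\notin\Gamma_0$. By Lemma \ref{invariant} all elements of $u\rho(\Gamma_0)$ are unipotent, hence so are all elements of $uZ$.

A unipotent matrix $u$ lies in the Zariski closure of the group generated by $u^2$. Since $u^2\in Z$, we get $u\in Z$. So $Z=uZ$ is a unipotent algebraic group containing $\rho(\Gamma)$. Such a group is connected and simply connected. It is therefore contained in $G$, and its inclusion lifts to $\hat G$.
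\end{proof}

\section{Balls}

The purpose of this section is to prove the following local statement, in which no holonomy is involved.

\begin{pro}\label{ball}
Let $B$ be a closed 3-ball, $f$ an orientation preserving immersion of a collar of $\partial B$ into $S^3$, and $n\geq2$. There is a branched map $B\to S^3$, equal to $f$ near $\partial B$, whose branch curves have order $n$ and bound disjoint spanning discs.
\end{pro}

\subsection{Immersed spheres}

We consider immersions $S^2\to S^3$ up to orientation preserving reparametrization. Write $f\prec g$ if there is a weakly branched map $S^2\times[0,1]\to S^3$, equal to $f$ on $S^2\times\{0\}$ and to $g$ on $S^2\times\{1\}$, each of whose branch curves has order three and is mapped injectively. This relation is transitive. Indeed, when two such maps are concatenated, the two sides of the common sphere go locally to opposite sides of its image.

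\begin{lem}\label{spheres}
Any two immersions $f,g:S^2\to S^3$ satisfy $f\prec g$.
\end{lem}

\begin{proof}
Extend $f$ to an orientation preserving immersion $e:S^2\times(-\kappa,\kappa)\to S^3$. Take $\kappa$ so small that $e$ is injective on $\Omega\times(-\kappa,\kappa)$ whenever $\Omega$ has diameter less than $\kappa$. For a smooth function $u:S^2\to(-\kappa,\kappa)$ put $f_u(p)=e(p,u(p))$. Clearly $f_u\prec f_v$ if $u<v$. We will show that this holds for all $u$ and $v$.

\smallskip
\emph{Moving backwards over a disc.} Suppose that $0$ is a regular value of $b-a$ and that $\Omega=\{b\leq a\}$ is a disc of diameter less than $\kappa$. Let $\eta>0$ be such that $a\pm\eta$ and $b\pm\eta$ take values in $(-\kappa,\kappa)$. We claim that
\begin{equation}\label{step}
f_{a-\eta}\prec f_{b+\eta}.
\end{equation}
The lens $P=\{e(p,s):p\in\Omega,\ b(p)\leq s\leq a(p)\}$ is a piecewise smooth ball. By the Schoenflies theorem, $Q=S^3\setminus\Int P$ is a ball too. We define a map on
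$$
\{(p,s):p\in S^2,\ 0\leq s\leq|b(p)-a(p)|\}.
$$
For $p\notin\Omega$ it is $e(p,a(p)+s)$. The part over $\Omega$ is a ball, which $(p,s)\mapsto e(p,a(p)-s)$ sends onto $P$ reversing orientation. We keep this map on the boundary of that ball, and extend it instead to a homeomorphism onto $Q$, which preserves orientation. Finally we attach a collar $S^2\times[-\eta,0]$ below, mapped by $e(p,a(p)+s)$, and a collar $S^2\times[0,\eta]$ above, mapped by $e(p,b(p)+s)$.

The domain is now homeomorphic to $S^2\times[0,1]$. Next to the two faces of the lens the collars are mapped into $P$. So the map is an orientation preserving local homeomorphism, except along the circle $K=\partial\Omega\times\{0\}$. Near the image of $K$ we use $(b(p)-a(p),\,s-a(p))$ as transverse coordinates of the point $e(p,s)$. The four pieces around $K$ are the lower collar, the part outside $\Omega$, the upper collar and $Q$. They cover, in this order, the sectors
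$$
[-\pi,0],\qquad[0,\pi/4],\qquad[\pi/4,5\pi/4],\qquad[5\pi/4,3\pi].
$$
Thus $K$ is a branch curve of order two. It bounds the spanning disc $\Omega\times\{0\}$, and Lemma \ref{graft} raises its order to three. This proves \eqref{step}.

\smallskip
\emph{Arbitrary graphs.} Given $u$ and $v$, choose a constant $c>-\kappa$ smaller than both. Cover $S^2$ by the interiors of smooth discs $\Omega_1,\dots,\Omega_l$ of diameter less than $\kappa$, and let $(\theta_j)$ be a partition of unity supported in these interiors. Let $\chi_j$ be a smooth function, positive in $\Int\Omega_j$ and negative outside $\Omega_j$, with $0$ as a regular value. Put
$$
w_0=u,\qquad w_j=w_{j-1}+2\eta-\theta_j(u-c)-\eta\chi_j.
$$
For small $\eta>0$, \eqref{step} applies to $a=w_{j-1}+\eta$ and $b=w_j-\eta$, because $a-b=\theta_j(u-c)+\eta\chi_j$. Moreover $w_l=c+O(\eta)<v$. Hence $f_u\prec f_{w_1}\prec\dots\prec f_{w_l}\prec f_v$.

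\smallskip
\emph{Conclusion.} An immersion which is $C^1$-close to $f$ is a reparametrization of some $f_u$. So each immersion has a neighborhood in which any two elements are related. By Smale's theorem \cite{Sm}, any two immersions of $S^2$ in $\bR^3$, and hence in $S^3$, are regularly homotopic. We subdivide a regular homotopy and use transitivity.
\end{proof}

\subsection{Necklaces}

The branch curves obtained so far are arbitrary smooth curves. To exchange them for $\bC$-circles we use the following model. Let
$$
A_s(z,t)=(z+s,t-2sy)
$$
be the left translation by $(s,0)$, $s\in\bR$, and put $r=3/4$. For $j\in\bZ$ consider the disc
$$
\Delta_j=\{|z-j|\leq r,\ t=-2jy\}=A_j(\Delta_0).
$$
Its boundary $C_j$ is a $\bC$-circle. Let
$$
W=\{x=0,\ y^2+t^2\leq4\},\qquad V=\bigcup_{s\in\bR}A_s(W).
$$
Since $(x+iy,0)=A_x(iy,2xy)$, all the discs $\Delta_j$ lie in the interior of the tube $V$. The quotient $T_m=V/\langle A_m\rangle$ is a solid torus, in which the $C_j$ form a necklace of $m$ rings. Let $\lambda\subset\partial T_m$ be the longitude $s\mapsto A_s(2i,0)$. The next two lemmas are proved in the Appendix.

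\begin{lem}\label{model}
If $m$ is a positive multiple of three, there is a three-fold branched cover $p_m:Y_m\to T_m$ with the following properties.
\begin{enumerate}
\item $Y_m$ is a solid torus, and the preimage of a meridian of $T_m$ is a meridian of $Y_m$.
\item The branch locus consists of $m$ curves of order two, mapped homeomorphically onto the rings.
\item These curves bound disjoint discs, mapped homeomorphically onto the $\Delta_j$.
\end{enumerate}
\end{lem}

\begin{lem}\label{place}
Let $K\subset S^3$ be an oriented Legendrian knot and $O$ a neighborhood of $K$. For all large $m$ there is an orientation preserving diffeomorphism from $T_m$ onto a tubular neighborhood of $K$ in $O$ which sends every ring to a $\bC$-circle, and sends $\lambda$ to the longitude given by the contact planes.
\end{lem}

\begin{pro}\label{necklace}
Let $T\subset S^3$ be a smooth solid torus and $p:N\to T$ a three-fold cyclic cover branched along its core. There is a branched map $p':N\to T\subset S^3$, equal to $p$ near $\partial N$, whose branch curves have order two and bound disjoint spanning discs.
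\end{pro}

\begin{proof}
Let $\mu$ be the meridian of $T$. The core is isotopic in $\Int T$ to a Legendrian knot $K_0$ (\cite[Theorem 3.3.1]{Ge}). Its contact longitude determines a class $\lambda_0\in\pi_1(\partial T)$. Adding one or two small zigzags gives Legendrian knots $K_1,K_2$, also isotopic to the core, with contact longitudes $\lambda_0-\mu$ and $\lambda_0-2\mu$.

Choose a multiple $m$ of three for which Lemma \ref{place} applies to all three knots, with $O=\Int T$. Transport $p_m$ to the resulting neighborhood of $K_i$. The rest of $T$ is the product of a torus with an interval, and we extend the cover across it. We obtain three branched covers of $T$ by solid tori, which are branched over $\bC$-circles and have the required discs.

By Lemma \ref{model}(1), the restriction of $p_m$ to the boundary corresponds to a subgroup of index three which does not contain the meridian. This subgroup is $\langle3\mu,\lambda+k\mu\rangle$ for some $k$. Over $\partial T$ our three covers therefore correspond to
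$$
\langle3\mu,\ \lambda_0+(k-i)\mu\rangle,\qquad i=0,1,2.
$$
These are all the subgroups of index three of $\pi_1(\partial T)$ not containing $\mu$. So one of the three covers is isomorphic to $p$ over a collar of $\partial T$. For both covers the preimage of $\mu$ is a meridian of the covering solid torus. Hence the isomorphism extends to a homeomorphism of the solid tori, and this gives $p'$.
\end{proof}

\subsection{Proof of Proposition \ref{ball}}

Write $B$ as the union of a collar on which $f$ is defined, a shell $S^2\times[0,1]$ and a smaller ball. Embed the smaller ball in $S^3$ preserving orientation, and map the shell by Lemma \ref{spheres}. This gives a weakly branched map with finitely many branch curves. Each of them has order three and is mapped injectively. So they have disjoint neighborhoods on which the map is a three-fold cyclic branched cover of a solid torus in $S^3$. Apply Proposition \ref{necklace} in each neighborhood. The new map is branched, and its branch curves have order two and bound disjoint spanning discs. If $n>2$, apply Lemma \ref{graft} to each disc with $k=n-2$. \qed

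\section{Branched CR structures with a given holonomy}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{main}
Let $M$ be a connected oriented 3-manifold without boundary, compact or not, and let $\rho:\pi_1(M)\to\PU$ be any representation. Then $\rho$ is the holonomy of a branched spherical CR structure on $M$.

Given $n\geq2$, there is such a structure with all branch curves of order $n$ if and only if $n$ is even or $\rho$ lifts to the connected double cover of $\PU$. If $\rho$ lifts, the branch curves can moreover be chosen to bound disjoint spanning discs.
\end{thm}

It will be proved together with its relative version.

\begin{thm}\label{relative}
Let $M$ be compact, $\rho$ a representation, $\sigma$ a boundary structure and $n\geq2$.
\begin{enumerate}
\item $\sigma$ extends to a branched spherical CR structure with holonomy $\rho$ if and only if $\omega\in H_\rho$. This always holds if $\rho(\Gamma)$ is not unipotent.
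\item If $n$ is even and $\omega\in H_\rho$, there is such an extension with all orders equal to $n$.
\item If $n$ is odd, there is such an extension with all orders equal to $n$ if and only if $\omega=0$.
\end{enumerate}
\end{thm}

Both theorems follow from the next proposition, whose proof occupies the following three subsections.

\begin{pro}\label{core}
Let $n\geq2$, and let $L\subset\Int M$ be a 1-manifold properly embedded in $M$, possibly empty, with $\omega=(n-1)[L]$. Suppose that the holonomy of each closed component of $L$ preserves a $\bC$-circle. Then $\sigma$ extends to a branched spherical CR structure with holonomy $\rho$ and all orders equal to $n$. Its branch locus consists of $L$ and of curves bounding disjoint spanning discs.
\end{pro}

\subsection{The structure around $L$}

Let $N_i$ be a tubular neighborhood of the component $L_i$. If $L_i$ is a line, we identify $N_i$ with $D\times\bR$ and develop it by $\beta_n$.

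Suppose that $L_i$ is closed, so that $N_i=D\times\bR/\bZ$, and that its holonomy $g$ preserves the $\bC$-circle $C$. Since $g$ preserves the orientation of $C$, there is an immersion $c:\bR\to C$ with $c(t+1)=gc(t)$: choose it near $0$, transport it by $g$ to a neighborhood of $1$, and join the two pieces by running positively around $C$. Choose Riemannian metrics $m_t$ on $S^3$, and positive normal frames at $c(t)$, such that $g$ carries the data at $t$ to the data at $t+1$. The exponential maps of the $m_t$, restricted to small normal discs, give an orientation preserving immersion
$$
\Psi:D\times\bR\to S^3,\qquad\Psi(0,t)=c(t),\qquad\Psi(z,t+1)=g\Psi(z,t).
$$
We develop $N_i$ by one of the two maps
$$
\Psi(z^n,t),\qquad\Psi(e^{2\pi it}z^n,t).
$$
Each determines a $\rho$-equivariant branched map on the preimage of $N_i$ in $\tilde M$. We may assume that it is defined slightly beyond $N_i$.

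Start with the first choice for every closed component, and let $X=M\setminus\Int N$, where $N=\bigcup N_i$. By Lemma \ref{parity}, $\omega_X$ lies in the kernel of $H_1(X)\to H_1(M)$. This kernel is the image of $H_2(N,\partial N)$. So $\omega_X$ is a sum of meridians of closed components of $L$.

Let us compare the derivatives of the two choices along $\partial N_i$. The factor coming from $\Psi$ does not matter, since $D$ is contractible. The remaining factors are block triangular, with diagonal blocks $(nz^{n-1},1)$ and $(ne^{2\pi it}z^{n-1},1)$. The two sections therefore differ by the class in $H^1(\partial N_i;\bZ/2)$ which is $0$ on the meridian and $1$ on the longitude. This class is dual to the meridian. So passing from one choice to the other adds the meridian of $L_i$ to $\omega_X$, and we can arrange that $\omega_X=0$.

There is then a section of $F_\rho$ over $X$ which, near $\partial X$, is the derivative of the developing map already defined.

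\subsection{The 2-skeleton}

A formal immersion of a 3-manifold $U$ in $S^3$ is a fiberwise isomorphism $TU\to TS^3$. It is holonomic where it is the differential of the map it covers. We use the Smale--Hirsch theorem in the following form (\cite{Hi}, \cite[section 7.2]{EM}). \emph{Let $\Sigma\subset U$ be a smoothly embedded simplex of dimension at most two. A formal immersion which is holonomic near $\partial\Sigma$ can be made holonomic near $\Sigma$ by a homotopy which is constant near $\partial\Sigma$ and outside a given neighborhood of $\Sigma$.}

Take a smooth triangulation of $X$. Over a contractible neighborhood of a simplex the flat bundle $F_\rho$ is trivial, and our section is a formal immersion in $S^3$. Being holonomic does not depend on the flat trivialization. We apply the theorem to the vertices, then to the edges, then to the triangles not contained in $\partial X$. At each stage the homotopies can be given disjoint supports, which miss $\partial X$ and the previous skeleton. We obtain an unbranched structure with holonomy $\rho$ on a neighborhood of the 2-skeleton of $X$, which agrees with the given one near $\partial X$.

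\subsection{The 3-simplices}

In the interior of each 3-simplex, choose a smooth ball whose interior contains the part where the structure is not yet defined. Extend the developing map over one lift of this ball by Proposition \ref{ball}, and over the other lifts by equivariance. This proves Proposition \ref{core}. \qed

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{relative}]
Suppose that an extension exists. Its branch curves are closed. A lift of such a curve to $\tilde M$ develops into a single $\bC$-circle, which is then preserved by the holonomy of the curve. By Lemma \ref{parity} we have $\omega\in H_\rho$, and $\omega=0$ if all orders are odd.

Conversely, a class $\omega\in H_\rho$ is represented by a link $L$ such that the holonomy of each component preserves a $\bC$-circle. Proposition \ref{core} then applies for every even $n$. If $\omega=0$, it applies with $L=\emptyset$ for every $n$. The last assertion of (1) follows from Lemma \ref{unipotent}.
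\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lift}, an odd $n$ is possible only if $\rho$ lifts. If $\rho$ lifts, then $\omega=0$ by the same lemma, and we apply Proposition \ref{core} with $L=\emptyset$.

It remains to treat the case where $n$ is even and $\rho$ does not lift. If $M$ is compact, then $H_\rho=H_1(M)$ by Lemma \ref{unipotent}, and Theorem \ref{relative} applies. If $M$ is not compact, represent $\omega$ by a properly embedded 1-manifold. Using an exhaustion of $M$, join its closed components to infinity by a locally finite family of disjoint proper rays which do not meet it elsewhere. Adding the boundary of a thin band along each ray turns each circle into a line, and does not change the locally finite class. So $\omega$ is represented by a union $L$ of lines, and Proposition \ref{core} applies.
\end{proof}

\begin{remk}
Both obstructions occur. The representation of $\pi_1(\bR P^3)$ generated by $(z,t)\mapsto(-z,t)$ does not lift, since the lifts of this half turn have order four. For Theorem \ref{relative}(1), let $M$ be a double cover of the solid torus $V/\langle A_1\rangle$ branched along its core, and let $\sigma$ be the induced boundary structure. By Lemma \ref{parity}, $\omega$ is the class of the core. No nontrivial power of $A_1$ preserves a $\bC$-circle, so $H_\rho=0$ and $\sigma$ has no branched extension.
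\end{remk}

\subsection{Cusps and the figure eight knot}

\begin{cor}\label{cusps}
Let $M$ be compact, with boundary a union of tori. Suppose that $\rho$ maps the fundamental group of each torus onto a conjugate of a nontrivial discrete subgroup $P_i\subset\Heis$, and that $\rho(\Gamma)$ is not unipotent. Then $\Int M$ has a branched spherical CR structure with holonomy $\rho$, with compact branch locus and all orders two, in which the $i$-th end is isomorphic to an end of $P_i\backslash\Heis$.
\end{cor}

\begin{proof}
The abelian group $P_i$ is a lattice in a connected abelian subgroup of $\Heis$, of dimension $k=1$ or $2$. Hence $P_i\backslash\Heis\cong(S^1)^k\times\bR^{3-k}$. Let $\Sigma_i$ be the $i$-th torus. We want an orientation preserving diffeomorphism from $\Sigma_i\times[0,\infty)$ onto a neighborhood of an end, inducing the given surjection $\pi_1(\Sigma_i)\to P_i$.

If $k=2$, the surjection is an isomorphism, and one of the two ends gives the correct orientation. If $k=1$, its kernel is generated by a primitive class. We send this class to the circle at infinity of $\bR^2$, with the sign which gives the correct orientation. These identifications define a boundary structure. We extend it over $M$ by Theorem \ref{relative} and attach the ends.
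\end{proof}

The representations $\rho_1$ and $\rho_2$ of the figure eight knot group are boundary unipotent, and take values in Picard modular groups, which are discrete. Each sends two meridians to parabolic elements with distinct fixed points (\cite[sections 3 and 4]{FW}), so its image is not unipotent. Corollary \ref{cusps} therefore applies to both.

\section{Reducing the branch locus}\label{sec:reduce}

In this section $M$ is closed.

\subsection{A single curve}

One cannot ask for a connected branch locus in Theorem \ref{main}. Indeed, if $\rho$ is trivial, the developing map descends to a branched cover $M\to S^3$. If there is at most one branch curve, this is an ordinary cover over the complement of one $\bC$-circle. It is then cyclic, and $M=S^3$. This obstruction disappears if, among the properties of $\bC$-circles, we retain only transversality.

\begin{thm}\label{one}
Let $n\geq2$, and suppose that $n$ is even or that $\rho$ lifts. Then $\rho$ is the holonomy of a weakly branched structure with at most one branch curve. This curve has order $n$ and develops transversally to the contact structure of $S^3$.
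\end{thm}

\begin{proof}
We first describe a move, which for $n=2$ is that of Montesinos (see \cite{Pi}). Let $q:D'\to D$ be a connected cover of degree $2n-1$ with exactly two branch points, both of order $n$, over distinct points. Then $\chi(D')=1$, so $D'$ is a disc. The monodromy is given by two $n$-cycles with exactly one common letter, and such a pair is unique up to conjugation. Hence the half twist of $D$ exchanging the two branch values lifts to $D'$. Near $\partial D'$ the lift is a deck transformation of a cyclic cover of degree $2n-1$. Taking $(2n-1)$-th powers, we get maps $\tau$ of $D$ and $\tau'$ of $D'$, equal to the identity near the boundary, such that $q\tau'=\tau q$ and $\tau'$ exchanges the branch points. Join the identity to $\tau$ and $\tau'$ by isotopies $\tau_s$ (smooth) and $\tau'_s$, $s\in I=[0,1]$, fixed near the boundary and stationary near the ends of $I$. The map
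$$
D'\times I\to D\times I,\qquad(w,s)\mapsto\bigl(\tau_s\circ q\circ(\tau'_s)^{-1}(w),\,s\bigr)
$$
agrees with $q\times\mathrm{id}$ near the boundary, and its two branch arcs exchange their upper endpoints. So, if a developing map has the form $q\times\mathrm{id}$ on a ball whose two branch arcs belong to different curves, we can merge these curves.

Start with the structure of Theorem \ref{main}, and let $K_1,K_2$ be distinct branch curves. Join them by an arc $\alpha$ whose interior misses the branch locus and which is radial at both ends, in the local models. By general position we may assume that $\alpha$ develops onto an embedded smooth arc. Around its endpoints choose disjoint boxes on which the developing map is $\beta_n:D\times I\to D\times I$. Take them so small that $\alpha$ and its image meet the respective boxes only in the radius $[0,1]\times\{\frac12\}$.

Shorten $\alpha$ at both ends and thicken it to a thin spanning disc $\Delta$ disjoint from the branch locus. After shrinking the intervals $I$, we may assume that the developed disc meets each target box in $[\frac12,1]\times I$, and that $\Delta$ meets each source box in one lift of this strip. Apply Lemma \ref{graft} with $k=n-1$, so that $\partial\Delta$ has order $n$. Each source box, together with the part of the inserted ball lying over its target box, is now mapped as $q\times\mathrm{id}$. Two moves merge $K_1$, $\partial\Delta$ and $K_2$ into one curve.

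By induction we are left with at most one branch curve. Its neighborhood is a cyclic branched cover $p:N\to T$ of an unbranched spherical CR solid torus (section \ref{sec:def}). By \cite[Theorem 3.3.1]{Ge} there is a diffeomorphism $\varphi$ of $T$, equal to the identity near $\partial T$, which takes the core to a transverse knot. We replace $p$ by $\varphi\circ p$.
\end{proof}

\subsection{Unbranched structures on connected sums}

\begin{thm}\label{stable}
Let $M$ be a closed oriented 3-manifold and $\rho:\pi_1(M)\to\PU$ a representation. The following are equivalent.
\begin{enumerate}
\item $\rho$ lifts to the connected double cover of $\PU$.
\item There are a circle bundle $E$ over a closed surface, an integer $k\geq0$ and an unbranched spherical CR structure on the connected sum of $M$ with $k$ copies of $E$, whose holonomy restricts to $\rho$ on $\pi_1(M)$.
\end{enumerate}
\end{thm}

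\begin{proof}
By Lemma \ref{lift}, (2) implies (1). For the converse we use the ball model $S^3=\{|z_1|^2+|z_2|^2=1\}$ and the $\bC$-circle $C=\{z_2=0\}$. Let $S'\to S^3$ be the double cover branched along $C$. For $0<R<1$, the sphere $S'$ is the union of the solid tori
$$
U_R=\{|z_1|\leq R\},\qquad N_R=\{|z_1|\geq R\}.
$$

The group $\mathbf{SU}(1,1)\subset G$ acts simply transitively on $S^3\setminus C$ by
$$
(z_1,z_2)\mapsto\left(\frac{az_1+b}{\overline bz_1+\overline a},\ \frac{z_2}{\overline bz_1+\overline a}\right).
$$
So the complement of the branch curve in $S'$ is identified with the connected double cover $H$ of $\mathbf{SU}(1,1)$, and its CR structure is left invariant. By residual finiteness, there is a closed surface group $\Lambda\subset\mathbf{PSU}(1,1)$ such that the disc $\{|z_1|\leq R\}$ embeds in the quotient surface. Passing to a subgroup of index two, we may assume that the Euler characteristic of the surface is divisible by four. Then $\Lambda$ lifts to the four-fold cover $H$ of $\mathbf{PSU}(1,1)$. The quotient $E=\Lambda\backslash H$ is a circle bundle with an unbranched spherical CR structure (compare \cite{BS}), and $U_R$ embeds in it.

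Take the structure of Theorem \ref{main} with $n=2$, whose branch curves $K_1,\dots,K_k$ bound disjoint spanning discs. Thicken these discs to disjoint balls $B_j$. Each $K_j$ develops homeomorphically onto a $\bC$-circle, which an element of $G$ takes to $C$. For $R$ close to $1$, each $K_j$ thus has a neighborhood $N_j\subset\Int B_j$ which is a double branched cover of $\{|z_1|\geq R\}\subset S^3$. The spanning disc shows that the longitude having linking number zero with $C$ lifts to a closed curve. Hence $N_j$ is isomorphic to $N_R$, and the longitude of $K_j$ given by its disc corresponds to the meridian of $U_R$. The same holds for a slightly smaller $R$, so this isomorphism extends to a neighborhood.

Remove $\Int N_j$ and glue in a copy of $E\setminus\Int U_R$. The structures agree near the gluing torus, and after $k$ such operations no branch curve is left. Since $K_j$ is unknotted in $B_j$, the manifold $B_j\setminus\Int N_j$ is homeomorphic to $U_R$ minus an open ball, compatibly with the identification of the tori. So $B_j$ has been replaced by $E$ minus an open ball, and the new manifold is the connected sum of $M$ with $k$ copies of $E$. The structure has not changed outside the $B_j$, so its holonomy on $\pi_1(M)$ is $\rho$.
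\end{proof}

\section{Appendix}

We prove here the two lemmas on necklaces used in Proposition \ref{necklace}.

\subsection{Proof of Lemma \ref{model}}

\emph{The diagram.} Project $\Heis$ vertically to the $z$-plane. The projections of two rings meet only if the rings are consecutive. Those of $C_j$ and $C_{j+1}$ cross at $z=j+\frac12\pm i\frac{\sqrt5}{4}$. There the height of $C_j$ exceeds that of $C_{j+1}$ by $2y$. So $C_j$ is the overpass at the crossing with $y>0$, and $C_{j+1}$ is the overpass at the crossing with $y<0$. The two undercrossings of $C_j$ divide it into an arc $a_j$, which contains the points $z=j+r$ and $z=j+ir$, and an arc $b_j$, which contains $z=j-r$ and $z=j-ir$.

Give $a_j$ the color $j$ and $b_j$ the color $j+1$, in $\bZ/3$. The arcs meeting at the two crossings are
$$
a_j,\ a_{j+1},\ b_{j+1}\quad(y>0)\qquad\text{and}\qquad b_{j+1},\ a_j,\ b_j\quad(y<0).
$$
In both cases the three colors are distinct. Hence the Wirtinger relations hold if we assign to an arc of color $c$ the transposition of $\bZ/3$ which fixes $c$.

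\smallskip
\emph{The cover.} Cut $\Heis$ along the walls hanging vertically below the arcs. Take three copies of the result, the sheets, indexed by $\bZ/3$, and glue them across each wall by its transposition. We obtain a three-fold cover of $\Heis$ with one branch curve of order two over each ring, mapped homeomorphically onto it. The translation $A_m$ preserves the vertical direction and the colors, so it lifts, preserving the indices of the sheets. Let $Y_m$ be the quotient of the preimage of $V$ by this lift. Property (2) is clear.

\smallskip
\emph{Property (1).} The disc $A_j(W)=V\cap\{x=j\}$ meets the rings in two points, one on $a_j$ and one on $b_j$. Their colors differ, so the preimage of the disc is connected. Its Euler characteristic is $3-2=1$, so it is a disc.

The ball $V\cap\{j\leq x\leq j+1\}$ contains half of $C_j$ and half of $C_{j+1}$. By the description of the crossings, these two arcs form a clasp, the rational tangle with two crossings. So this ball with its arcs is homeomorphic to $(D,\{\text{two points}\})\times[0,1]$. Its preimage is connected, because the preimage of $A_j(W)$ is. As before, a connected three-fold cover of $D$ with two simple branch points is a disc, so the preimage is a ball.

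Thus $Y_m$ is an orientable union of $m$ balls, glued cyclically along disjoint discs. It is a solid torus, and the preimage of $W$ is a meridian disc.

\smallskip
\emph{Property (3).} The walls which meet the interior of $\Delta_j$ hang from the parts of $C_{j\pm1}$ lying on or above $\Delta_j$. For $C_{j+1}$ this part runs from $z=j+1-r$ to the crossing with $y<0$, and is contained in $b_{j+1}$. For $C_{j-1}$ it runs from $z=j-1+r$ to the crossing with $y>0$, and is contained in $a_{j-1}$. Both arcs have color $j+2$, so their transpositions fix the sheet $j+2$. Therefore $\Delta_j$ lifts homeomorphically to a disc in that sheet, whose interior misses the branch locus. The transpositions of $a_j$ and $b_j$ both move $j+2$, so the boundary of this disc is the branch curve over $C_j$.

Only consecutive discs $\Delta_j$ meet, and $\Delta_j\cap\Delta_{j+1}$ is the segment $[j+1-r,j+r]$ of the $x$-axis. Over its interior the two lifts lie in different sheets. Over each endpoint one lift is on the branch locus and the other is not. So the lifted discs are disjoint. \qed

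\subsection{Proof of Lemma \ref{place}}

Parametrize $K$ by $c:\bR/\bZ\to S^3$. By section \ref{sec:heis}, $G$ acts transitively on the nonzero vectors tangent to the contact structure, with connected stabilizers. So there is a smooth loop $g:\bR/\bZ\to G$ such that $g(s)$ sends the origin to $c(s)$ and the vector $\partial_x$ at the origin to $c'(s)$. Let $\xi$ be the infinitesimal generator of $A_s$. The vector fields $g(s)^{-1}g'(s)$ and $\xi$ agree at the origin, so
$$
g(s)^{-1}g'(s)=\xi+\zeta(s),
$$
where $\zeta$ is a loop in the Lie algebra of the stabilizer of the origin.

Put $\varepsilon=1/m$ and $g_\varepsilon(s)=g(\varepsilon s)\delta_\varepsilon$, and define
$$
\Theta:T_m\to S^3,\qquad\Theta(A_s(w))=g_\varepsilon(s)(w)=g(\varepsilon s)(\delta_\varepsilon w),\qquad w\in W.
$$
Up to rescaling, this is the restriction to a thin tube of the map $(s,w)\mapsto g(s)(w)$, where $w$ lies in the plane $\{x=0\}$. Along $w=0$ the differential of the latter map is that of $g(s)$ at the origin, once $\partial_s$ is identified with $\partial_x$. So, for large $m$, $\Theta$ is an orientation preserving diffeomorphism onto a tubular neighborhood of $K$ in $O$. It sends $\lambda$ to the contact longitude, because $\partial_y$ lies in the contact plane at the origin.

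We have $\Ad(\delta_\varepsilon^{-1})\xi=\varepsilon^{-1}\xi$, while $\Ad(\delta_\varepsilon^{-1})\zeta$ stays bounded as $\varepsilon\to0$. Therefore
$$
g_\varepsilon(s)^{-1}g_\varepsilon'(s)=\varepsilon\Ad(\delta_\varepsilon^{-1})\bigl(\xi+\zeta(\varepsilon s)\bigr)=\xi+O(\varepsilon),
$$
uniformly in $s$. It follows that the paths $s\mapsto g_\varepsilon(j)^{-1}g_\varepsilon(j+s)$ converge to $s\mapsto A_s$ in the $C^1$ topology on $[-2,2]$, uniformly in $j$. Hence the maps $g_\varepsilon(j)^{-1}\circ\Theta\circ A_j$ converge to the inclusion of $V\cap\{|x|\leq2\}$ in the $C^1$ topology, uniformly in $j$.

For large $m$, the $\bC$-circle $g_\varepsilon(j)(C_0)$ is thus the image under $\Theta$ of a curve $C_j'$ such that $A_j^{-1}(C_j')$ is $C^1$-close to $C_0$, uniformly in $j$. Fix a tubular neighborhood of $C_0$ in $\Int V$ whose translates by the $A_j$ are disjoint. For large $m$, each $C_j'$ is a section of the corresponding tubular neighborhood of $C_j$. So there is a diffeomorphism $\varphi$ of $T_m$, supported in these neighborhoods, with $\varphi(C_j)=C_j'$ for all $j$. The map $\Theta\circ\varphi$ has the required properties. \qed

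\end{document}
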